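# A short proof of negative-energy blowup for the Hartree hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulut proved that radial negative-energy solutions of the focusing Hartree hierarchy blow up in finite time, without assuming finite variance. We prove this theorem, exactly as stated, in two lines. The proof shows that its hypotheses are incompatible, because the potential is required to be smooth at the origin. We therefore also prove blowup for singular potentials, such as $|x|^{-a}$ with $2\le a<d$, where the statement is not vacuous. An explicit weight and a quadratic radial inequality replace the truncation lemma and the de Finetti representation in Bulut's estimate.

## 1. Results

Let $d\ge2$ and let $V$ be a real, even potential on $\mathbb R^d$. The focusing Hartree hierarchy is

$$
i\partial_t\gamma^{(k)}=\sum_{j=1}^k[-\Delta_{x_j},\gamma^{(k)}]-\sum_{j=1}^k\operatorname{Tr}_{k+1}[V(x_j-x_{k+1}),\gamma^{(k+1)}],\qquad k\ge1. \tag{1}
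$$

A sequence $(\gamma^{(k)})$ is *admissible* if each $\gamma^{(k)}$ is a nonnegative operator of trace one on the symmetric subspace of $L^2(\mathbb R^{dk})$, and $\gamma^{(k)}=\operatorname{Tr}_{k+1}\gamma^{(k+1)}$. Its pair density and energy are

$$
\rho(x,y)=\gamma^{(2)}(x,y;x,y)\ge0,\qquad
E=\tfrac12\operatorname{Tr}(-\Delta\gamma^{(1)})-\tfrac14\iint V(x-y)\rho(x,y)\,dx\,dy .
$$

Throughout, $W(x)=|x|\,|\nabla V(x)|$, and $I$ is a time interval containing $0$.

**Theorem 1** (Bulut [1, Theorem 1.2]). *Let $V\ge0$ be an even Schwartz function with*

$$
2V+x\cdot\nabla V\le0. \tag{2}
$$

*Assume that $\sup_{|x|\ge R}W$ and $R^{-(d-1)/2}\|W\|_{L^1(|x|\le R^{1/2})}$ tend to $0$ as $R\to\infty$. Let $(\gamma^{(k)})$ be an admissible solution of (1) with kernels in $C(I;H^2)$, such that $\gamma^{(1)}(0)$ and $\gamma^{(2)}(0)$ are radial in each variable. If $E(0)<0$, then $I$ is bounded.*

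### Previous work

For the nonlinear Schrödinger equation, negative-energy blowup is due to Zakharov and to Glassey [4] for finite variance, and to Ogawa and Tsutsumi [8] for radial data. Radial results for the Hartree equation were obtained by Hirata (see the discussion in [1]) and by Miao, Xu and Zhao [6]. Chen, Pavlović and Tzirakis [3] treated the Gross–Pitaevskii hierarchy with finite variance.

The only earlier proof of Theorem 1 that I know is the one in [1]. It combines localized virial identities, a specially constructed cutoff, a three-case truncation lemma, the quantum de Finetti theorem and a weighted Strauss lemma.

### What is new

Section 2 proves Theorem 1 at full strength from the fundamental theorem of calculus, and shows that the theorem is vacuous. The rest of the paper gives a short proof of a non-vacuous version, under the following assumption.

> **(V)** $V\in C^1(\mathbb R^d\setminus\{0\})$ is even and nonnegative, and satisfies (2) for $x\neq0$. Moreover, $W\in L^1_{\rm loc}(\mathbb R^d)$ and $W(x)\to0$ as $|x|\to\infty$.

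Thus we drop both the Schwartz condition and the growth condition on the $L^1$ norm of $W$.

Under (V) we have $0\le 2V\le W\in L^1+L^\infty$. Fix $s\ge2$ such that

$$
\int W|u|^2\le C\|u\|_{H^s}^2\qquad\text{for all }u\in H^s. \tag{3}
$$

This holds whenever $s>d/2$. One may take $s=2$ if $d\le3$ or, by Hardy's inequality, if $W\le C|x|^{-2}$.

Put $S=(1-\Delta)^{s/2}$. We use the standard solution spaces of [2]. An *$H^s$ solution* is an admissible, trace-norm continuous solution of the time-integrated form of (1) such that, on each compact subinterval of $I$, there is a constant $M$ with

$$
\operatorname{Tr}\big(S^{\otimes k}\gamma^{(k)}(t)S^{\otimes k}\big)\le M^{2k}\qquad\text{for all }k. \tag{4}
$$

We call $\gamma^{(1)}$ *radial* if its range consists of radial functions. Equivalently, its kernel is radial in each variable.

**Theorem 2.** *Assume (V), and let $(\gamma^{(k)})$ be an $H^s$ solution on $I$ with $E(0)<0$. Suppose that either*

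*(a) $\gamma^{(1)}(t)$ is radial for all $t\in I$, or*

*(b) $V$ and $\gamma^{(1)}(0)$ are radial.*

*Then $I$ is bounded.*

The blowup argument is Section 3. Section 4 proves the background facts it uses: energy conservation, the virial identity, and propagation of radial symmetry. Only the last of these, which is not needed in case (a), uses the de Finetti theorem. No result of [1] is used.

## 2. Proof of Theorem 1

Since $V\in C^1(\mathbb R^d)$, condition (2) gives, for every $x$,

$$
V(x)=\int_0^1\frac{d}{dr}\big[r^2V(rx)\big]\,dr=\int_0^1 r\,\big[2V(rx)+rx\cdot\nabla V(rx)\big]\,dr\le0 .
$$

As $\rho\ge0$ and $\gamma^{(1)}\ge0$, it follows that $E(0)\ge\frac12\operatorname{Tr}(-\Delta\gamma^{(1)}(0))\ge0$. So no solution has $E(0)<0$, and in particular none on an unbounded interval does. ∎

This uses only (2) and $V\in C^1$, so it also proves the finite-variance result [1, Theorem 1.1].

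The underlying fact about potentials is elementary. Wang [11, §1.1] notes, for radial potentials on $\mathbb R^3$, that $x\cdot\nabla V\le-\alpha V$ with $\alpha>2$ forces $V$ to be singular or nonpositive. I have not seen the consequence for [1] recorded.

## 3. Proof of Theorem 2

At each time, use the spectral theorem to write $\gamma^{(2)}=\sum_n|\psi_n\rangle\langle\psi_n|$. Regard $\Psi=(\psi_n)_n$ as an $\ell^2$-valued function of $(x,y)$. It is symmetric in $x$ and $y$, and

$$
\rho=|\Psi|^2,\qquad \iint\rho=1,\qquad \operatorname{Tr}(A\gamma^{(1)})=\langle\Psi,A_x\Psi\rangle .
$$

Here $A_x$ denotes $A$ acting in the variable $x$, and inner products are antilinear in the first argument.

Let $Q$ be the orthogonal projection onto the complement of the radial functions in $L^2(\mathbb R^d)$. If $\gamma^{(1)}$ is radial, then $\|Q_x\Psi\|^2=\operatorname{Tr}(Q\gamma^{(1)})=0$, so $\Psi$ is radial in $x$.

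The following two facts are proved in Section 4.

**Lemma 3** (energy and virial identities). *For an $H^s$ solution, $E$ is constant. Let $\phi$ be real, smooth, and bounded together with its derivatives. Then $Y(t)=\operatorname{Tr}(\phi\gamma^{(1)}(t))$ has a locally Lipschitz derivative, and for almost every $t$,*

$$
\begin{aligned}
Y''={}&4\iint\sum_{j,l}\partial_j\partial_l\phi(x)\,\overline{\partial_{x_j}\Psi}\cdot\partial_{x_l}\Psi-\iint\Delta^2\phi(x)\,\rho\\
&+\iint\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot\nabla V(x-y)\,\rho .
\end{aligned}\tag{5}
$$

**Lemma 4.** *For an $H^s$ solution, (b) implies (a).*

We may therefore assume (a). We follow the strategy of [8], which is to absorb the localization error into the kinetic energy that the localization removes. As in Nguyen and Dinh [7], who use a Gaussian weight for a local Schrödinger system, a single function $q$ controls both quantities. In this section $C$ depends only on $d$.

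**Step 1: the weight.** For $R>0$ set

$$
q(x)=\frac{|x|^{2d}}{R^{2d}+|x|^{2d}},\qquad
\phi(x)=R^2\int_0^{|x|^2/R^2}\frac{d\sigma}{1+\sigma^d}.
$$

Since $d\ge2$, the function $\phi\ge0$ is bounded together with its derivatives. By scaling, $|\Delta^2\phi|\le CR^{-2}$.

We have $\nabla\phi=2x-2Z$, where $Z(x)=q(x)x$. The Jacobian of $Z$ is

$$
DZ=q\Big(\mathrm{Id}+2d(1-q)\frac{x\otimes x}{|x|^2}\Big),
\qquad\text{so}\qquad q\,\mathrm{Id}\le DZ\le(2d+1)\,q\,\mathrm{Id}.
$$

Since $q$ increases with $|x|$, its maximum on a segment is attained at an endpoint. Hence

$$
D^2\phi\le2(1-q)\,\mathrm{Id},\qquad |Z(x)-Z(y)|\le(2d+1)\big(q(x)+q(y)\big)|x-y| .
$$

Insert these bounds in (5), and put $K=\iint q(x)|\nabla_x\Psi|^2$. By (2), the part $2x$ of $\nabla\phi$ contributes

$$
8\iint|\nabla_x\Psi|^2+2\iint(x-y)\cdot\nabla V(x-y)\,\rho\le16E .
$$

Using the symmetry of $\rho$ and the evenness of $W$, we obtain

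$$
Y''\le16E-8K+CR^{-2}+C\iint q(x)W(x-y)\rho . \tag{6}
$$

**Step 2: the error term.** We use the argument behind Strauss's radial lemma [10]. Observe that $R^{d-1}\sqrt{q(r)}\le r^{d-1}$ for all $r>0$, and that $r^{d-1}\sqrt{q(r)}$ is increasing. A radial $f\in H^1(\mathbb R^d)$ satisfies $|f(r)|^2\le\int_r^\infty2|f||f'|$. Therefore

$$
R^{d-1}q(r)|f(r)|^2\le\int_r^\infty2\sqrt{q}\,|f|\,|f'|\,\sigma^{d-1}d\sigma\le C\int_{\mathbb R^d}\big(|f|^2+q|\nabla f|^2\big).
$$

The two outer expressions are quadratic in $f$. So we can take $f=\psi_n(\cdot,y)$ and sum over $n$, with no need to factorize $\gamma^{(2)}$. This gives, almost everywhere,

$$
q(x)\rho(x,y)\le CR^{1-d}h(y),\qquad h(y):=\int\big(|\Psi(z,y)|^2+q(z)|\nabla_z\Psi(z,y)|^2\big)\,dz .
$$

Note that $\int h=1+K$. Use this bound where $|x-y|\le L$, and use $q\le1$ elsewhere. For every $L>0$ we get

$$
\iint q(x)W(x-y)\rho\le CR^{1-d}\|W\|_{L^1(|z|\le L)}(1+K)+\sup_{|z|>L}W(z). \tag{7}
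$$

**Step 3: conclusion.** Let $\varepsilon=8\min(1,|E|)$. Choose first $L$ and then $R$ so large, independently of $t$, that (6) and (7) give

$$
Y''\le16E-8K+\varepsilon(1+K)\le8E .
$$

Then $0\le Y(t)\le Y(0)+Y'(0)t+4Et^2$ on $I$. Since $E<0$, the interval $I$ is bounded. ∎

## 4. The background facts

The identities in Lemma 3 are standard; compare [1, 3]. We prove them because our potential is singular. Identities involving time derivatives are understood in integrated form.

### Proof of Lemma 3

Write $V$ also for multiplication by $V(x-y)$. By (3) and the Cauchy–Schwarz inequality,

$$
\iint (V+W)(x-y)\,|F|\,|G|\le C\|F\|_{L^2_xH^s_y}\|G\|_{L^2_xH^s_y}. \tag{8}
$$

By (4), $\Psi$ is bounded in $H^2_xH^s_y$, locally in time. So the pairings below converge absolutely and are locally bounded in time.

Also, $\operatorname{Tr}_2(V\gamma^{(2)})$ has the kernel

$$
\int(S_y^{-1}V\Psi)(x,y)\cdot\overline{(S_y\Psi)(x',y)}\,dy .
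$$

By (8), this is the kernel of a product of two Hilbert–Schmidt operators. The same argument applies for every $k$, so the right side of (1) is locally bounded in trace norm.

Testing the first equation of (1) against a bounded self-adjoint operator $A$ gives

$$
\frac d{dt}\operatorname{Tr}(A\gamma^{(1)})=2\operatorname{Im}\langle A_x\Psi,(-\Delta_x-V)\Psi\rangle. \tag{9}
$$

This extends to every symmetric $A$ that is bounded from $H^2$ to $L^2$. Indeed, apply (9) to $(1-\delta\Delta)^{-1}A(1-\delta\Delta)^{-1}$ and let $\delta\to0$, using (8) and dominated convergence.

*Energy.* Taking $A=-\Delta$ in (9) gives

$$
\frac d{dt}\operatorname{Tr}(-\Delta\gamma^{(1)})=2\operatorname{Im}\langle\Delta_x\Psi,V\Psi\rangle .
$$

Next test the second equation of (1) against $V_N=\min(V,N)$. The terms containing $\gamma^{(3)}$ vanish, because multiplication operators commute. By the symmetry of $\Psi$,

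$$
\frac d{dt}\iint V_N\rho=2\operatorname{Im}\langle V_N\Psi,-(\Delta_x+\Delta_y)\Psi\rangle=4\operatorname{Im}\langle\Delta_x\Psi,V_N\Psi\rangle .
$$

Let $N\to\infty$, using (8). The two identities together give $E'=0$.

*Virial identity.* Taking $A=\phi$ in (9) gives $Y'=\operatorname{Tr}(B\gamma^{(1)})$, where $B=-i(2\nabla\phi\cdot\nabla+\Delta\phi)$. Taking $A=B$ then gives

$$
Y''=2\operatorname{Re}\iint\big(2\nabla\phi(x)\cdot\nabla_x\overline\Psi+\Delta\phi(x)\,\overline\Psi\big)\cdot(-\Delta_x-V)\Psi .
$$

Integration by parts in $x$ turns the contribution of $-\Delta_x$ into the first two terms of (5). By symmetry, the contribution of $-V$ is

$$
-2\iint V\operatorname{div}_x\big(\rho\nabla\phi(x)\big)
=-\iint V\Big[\operatorname{div}_x\big(\rho\nabla\phi(x)\big)+\operatorname{div}_y\big(\rho\nabla\phi(y)\big)\Big].
$$

One more integration by parts gives the last term of (5).

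To justify this last step, replace $V(z)$ by $V(z)\chi(z/\delta)$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ outside the unit ball. Since $\nabla\phi$ is Lipschitz, the term containing $\nabla\chi$ is bounded by a constant times $\iint_{|x-y|\le\delta}V\rho$, which tends to $0$ with $\delta$. The other terms converge by (8) and dominated convergence. ∎

### Proof of Lemma 4

We use the quantum de Finetti theorem ([5]; see [2, Theorem 2.1]). It states that for every admissible sequence there is a Borel probability measure $\mu$ on the unit sphere of $L^2(\mathbb R^d)$ such that

$$
\gamma^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\qquad\text{for all }k.
$$

Let $\mu_t$ be this measure at time $t$, and work on a compact time interval containing $0$. By (4), $\int\|u\|_{H^s}^{2k}\,d\mu_t\le M^{2k}$. Letting $k\to\infty$, as in [2], shows that $\|u\|_{H^s}\le M$ for $\mu_t$-almost every $u$.

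In the spirit of Pickl's counting method [9], consider the nonradial mass

$$
m(t)=\operatorname{Tr}(Q\gamma^{(1)}(t))=\int\|Qu\|_2^2\,d\mu_t(u).
$$

Since $Q$ commutes with $\Delta$, testing the first equation of (1) against $Q$ gives

$$
m'=-2\int\operatorname{Im}\langle Qu,(V*|u|^2)u\rangle\,d\mu_t(u).
$$

Write $w=Qu$ and $v=u-w$. Then $v$ is radial and $\|v\|_{H^s}\le M$. The number $\langle w,(V*|u|^2)w\rangle$ is real. The function $(V*|v|^2)v$ is radial, so it is orthogonal to $w$. Hence

$$
\begin{aligned}
\big|\operatorname{Im}\langle w,(V*|u|^2)u\rangle\big|
&=\big|\operatorname{Im}\langle w,(V*(|u|^2-|v|^2))v\rangle\big|\\
&\le\iint V(x-y)\,|w(x)|\big(|u(y)|+|v(y)|\big)\cdot|v(x)|\,|w(y)|\\
&\le CM^2\|w\|_2^2,
\end{aligned}
$$

by the Cauchy–Schwarz inequality and (3). Thus $|m'|\le CM^2m$. Since $m(0)=0$, Gronwall's inequality gives $m\equiv0$, which is (a). ∎

## 5. Examples and scope

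**Theorem 2 is not vacuous for $d\ge3$.** Assumption (V) holds for $V=\lambda|x|^{-a}$ with $\lambda>0$ and $2\le a<d$. Take $a=s=2$. Duality, Cauchy–Schwarz and Hardy's inequality bound $\|(V*(fg))h\|_2$ by a constant times the $L^2$ norm of any one of $f,g,h$ and the $H^1$ norms of the other two. By the Leibniz rule, $u\mapsto(V*|u|^2)u$ is therefore locally Lipschitz on $H^2$. So the Hartree equation

$$
i\partial_tu=-\Delta u-(V*|u|^2)u
$$

has a local $H^2$ solution with initial value $u_0=c(1+|x|^2)^{-(d+1)/4}$, where $c$ is chosen so that $\|u_0\|_2=1$.

Then $\gamma^{(k)}=|u^{\otimes k}\rangle\langle u^{\otimes k}|$ is an $H^2$ solution of (1) satisfying (b). Its initial variance is infinite, and its energy is negative when $\lambda$ is large.

**Dimension two.** By (2), $r^2V(r\omega)$ is nonincreasing in $r$. A nonzero $V\ge0$ is therefore at least $c|x|^{-2}$ on an open cone near the origin. For $d=2$ this is not locally integrable, so (V) still forces $V=0$.

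**Relation between the two theorems.** Theorem 2 measures regularity in trace norm, whereas Theorem 1 uses Sobolev norms of kernels. For nonradial $V$, Theorem 2 also assumes radial symmetry at all times, since such a potential need not preserve it. The argument in [1] uses radial symmetry at all times as well. Neither difference affects Section 2, which proves Theorem 1 under its original hypotheses.

Steps 1–3 use only $\Psi\in H^1$, radial symmetry, energy conservation and (5). They therefore apply unchanged in any solution class with these properties.
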